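\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\T}{\mathsf T}
\title{A Short Proof of the Brouwer-type Inequality for\\ Signless Laplacian Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashraf, Omidi and Tayfeh-Rezaie conjectured that the $k$ largest signless
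Laplacian eigenvalues of a graph with $m$ edges sum to at most
$m+\binom{k+1}{2}$. Yuan and Zhang recently proved this and determined the
equality cases. We give a short, self-contained proof of their full theorem.
For split graphs we condense their block-matrix argument. For non-split graphs
we replace their analysis of three forbidden subgraphs, and its tables of
polynomial coefficients, by one elementary lemma and a random partition of the
vertices. This also shows that the gap in the inequality grows at least
linearly with the edit distance to a split graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a simple graph with vertex set $\{1,\ldots,n\}$, edge set
$E(G)$ and $m$ edges. Its signless Laplacian is $Q(G)=D(G)+A(G)$, where $D(G)$
is the degree matrix and $A(G)$ is the adjacency matrix. If
$q_1(G)\ge\cdots\ge q_n(G)$ are the eigenvalues of $Q(G)$, we write
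\[
 S_k^+(G)=q_1(G)+\cdots+q_k(G).
\]

Brouwer conjectured that the analogous sum for the Laplacian $D(G)-A(G)$ never
exceeds $m+\binom{k+1}{2}$, and Kothari and Tudose~\cite{KT} proved this. The
signless version is due to Ashraf, Omidi and Tayfeh-Rezaie.

\begin{conjecture}[\cite{AOT}]\label{conj}
Every graph $G$ satisfies $S_k^+(G)\le m+\binom{k+1}{2}$ for $1\le k\le n$.
\end{conjecture}

Partial results covered regular graphs~\cite{AOT}, threshold
graphs~\cite{HPTT} and particular values of $k$; see~\cite{AOT,CHJL,ZHS}. Yuan
and Zhang then settled the conjecture in the following form.

\begin{theorem}[Yuan and Zhang~\cite{YZ}]\label{thm:main}
For every graph $G$ and every $1\le k\le n$,
\[
 S_k^+(G)\le m+\binom{k+1}{2}.
\]
The two sides are equal exactly when $k=1$ and, apart from isolated vertices,
$G$ is a star $K_{1,a}$ with $a\ge1$ or the triangle $K_3$.
\end{theorem}

A graph is \emph{split} if its vertices can be partitioned into a clique and
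an independent set. The proof in~\cite{YZ}, the only one we know of, treats
split and non-split graphs separately, and most of its work lies in the second
case. There it locates an induced $2K_2$, $C_4$ or $C_5$ and proves a separate
inequality for each. Two of these rest on tables of Bernstein coefficients
given in three appendices.

We keep the division into two cases, but handle non-split graphs by a global
argument. The \emph{splittance} $\sigma(G)$, introduced by Hammer and
Simeone~\cite{HS}, is the minimum, over all vertex sets $C$, of the number of
nonedges inside $C$ plus the number of edges disjoint from $C$. Thus $G$ is
non-split exactly when $\sigma(G)\ge1$. For the Laplacian, Cooper~\cite{Cooper}
bounded the splittance of a hypothetical counterexample to Brouwer's
conjecture. We prove the following.

\begin{theorem}\label{thm:splittance}
For every non-split graph $G$ and every $1\le k\le n$,
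\[
 S_k^+(G)<m+\binom{k+1}{2}-\frac{\sigma(G)-1}{4}.
\]
\end{theorem}

No result of the cited papers is assumed. Section~\ref{sec:prelim} proves two
preliminary lemmas. Section~\ref{sec:split} treats split graphs, including the
equality cases, and Section~\ref{sec:nonsplit} proves
Theorem~\ref{thm:splittance}. In Section~\ref{sec:conclusion} we deduce
Theorem~\ref{thm:main} and compare the proof with that of~\cite{YZ}.

\section{Preliminaries}\label{sec:prelim}

The symbols $I$ and $J$ denote identity and all-ones matrices, $\|\cdot\|_F$
is the Frobenius norm, and $x_+=\max\{x,0\}$. A sum over $ij\notin E(G)$ runs
over the unordered pairs of distinct nonadjacent vertices.

\subsection{The spectral projection}

Fix $k$. As in~\cite{KT,YZ}, we work with a projection. Let $P$ be the
orthogonal projection onto the span of orthonormal eigenvectors for
$q_1(G),\ldots,q_k(G)$, and put
\[
 p_i=P_{ii}\in[0,1],\qquad t_i=p_i(1-p_i)\in[0,\tfrac14].
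\]
From $\tr P=k$ and $P^2=P$ we obtain
\begin{equation}\label{eq:row}
 \sum_ip_i=k,\qquad \sum_{j\ne i}P_{ij}^2=t_i.
\end{equation}
We have $S_k^+(G)=\tr(PQ(G))$ and
$Q(G)=\sum_{ij\in E(G)}(e_i+e_j)(e_i+e_j)^\T$. Hence the \emph{gap}
$\Gamma=m+\binom{k+1}{2}-S_k^+(G)$ is given by
\begin{equation}\label{eq:gap}
 \Gamma=\binom{k+1}{2}-\sum_{ij\in E(G)}(p_i+p_j+2P_{ij}-1).
\end{equation}

\subsection{An inequality for the gap}

Let $w(p)=1+p^2/(1-p)$ for $0\le p<1$, and set $w(1)=1$. For $i\ne j$, put
$W_{ij}=w(p_i)+w(p_j)$ and define an edge term and a nonedge term by
\begin{align*}
 \EE_{ij}&=W_{ij}P_{ij}^2-2(1-p_ip_j)P_{ij}+(1-p_i)(1-p_j),\\
 \NN_{ij}&=W_{ij}P_{ij}^2+2p_ip_jP_{ij}+p_ip_j.
\end{align*}
The next lemma is a variant of the identity for the excess
in~\cite[Section~2.2]{YZ}, with different weights.

\begin{lemma}\label{lem:sum}
For every graph $G$,
\[
 \Gamma\ge\sum_{ij\in E(G)}\EE_{ij}+\sum_{ij\notin E(G)}\NN_{ij}
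          -\frac12\sum_it_i.
\]
\end{lemma}

\begin{proof}
Since $\NN_{ij}-\EE_{ij}=p_i+p_j+2P_{ij}-1$, it suffices by~\eqref{eq:gap} to
show that $\sum_{i<j}\NN_{ij}\le\binom{k+1}{2}+\frac12\sum_it_i$. Let
$\mathbf p=(p_1,\ldots,p_n)^\T$. By~\eqref{eq:row} and $P\preceq I$,
\begin{align*}
 \sum_{i<j}W_{ij}P_{ij}^2&=\sum_iw(p_i)t_i\le\sum_i(t_i+p_i^3),\\
 2\sum_{i<j}p_ip_jP_{ij}&=\mathbf p^\T P\mathbf p-\sum_ip_i^3
       \le\sum_i(p_i^2-p_i^3).
\end{align*}
The two upper bounds add up to $\sum_ip_i=k$. The remaining part is
$\sum_{i<j}p_ip_j=\binom k2+\frac12\sum_it_i$.
\end{proof}

\subsection{Product bounds for the pairwise terms}

For $0\le p\le1$, define
\begin{equation}\label{eq:gh}
 g(p)=\bigl(p-\tfrac1{12}\bigr)_+,\qquad
 h(p)=\bigl(\tfrac7{12}-p\bigr)_+,\qquad\text{so that}\quad
 g(p)+h(p)\ge\tfrac12.
\end{equation}

\begin{lemma}\label{lem:pair}
For all $i\ne j$,
\begin{align}
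 \NN_{ij}&\ge\tfrac23t_it_j+g(p_i)g(p_j),\label{eq:N}\\
 \EE_{ij}&\ge\tfrac23t_it_j+h(p_i)h(p_j).\label{eq:E}
\end{align}
Each inequality is strict whenever its last term is positive.
\end{lemma}

\begin{proof}
Write $p=p_i$, $q=p_j$, $a=1-p$, $b=1-q$ and $x=P_{ij}$, and drop the
subscripts on $\NN$, $\EE$ and $W$. If $p=1$, then $x=0$ by~\eqref{eq:row}, so
$\NN=q$ and $\EE=0$, and the assertions are clear. By symmetry we may
therefore assume $p,q<1$. We prove the assertions for every real $x$, starting
with equal diagonal entries.

\medskip\noindent\textbf{Step 1: the case $p=q$.}
Put $t=pa\le\frac14$, so that $1/W=a/(2(1-t))\le\frac23a$. Then
\begin{equation}\label{eq:Delta}
 \Delta:=\frac{p^4}{W}+\frac23t^2
 \le\frac23(p^4a+p^2a^2)=\frac23\,p\,t(1-t)
 \le\min\Bigl\{\frac p8,\ \frac23p^2\Bigr\}.
\end{equation}
Minimizing over $x$ gives $\NN-\frac23t^2\ge p^2-\Delta$. For $p>\frac16$ this
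is at least $p^2-p/8>g(p)^2$, and for $0<p\le\frac16$ it is at least
$p^2/3>(p/2)^2\ge g(p)^2$. For $p=0$ it is zero. This proves~\eqref{eq:N}.

For $p<\frac7{12}$, minimizing over $x$ and using $\Delta\le p/8$ gives
\[
 \EE-\frac23t^2-h(p)^2
 \ge a^2-\Bigl(a-\frac5{12}\Bigr)^2-\Delta-\frac{1-2p^2}{W}
 \ge\frac{95-138p}{144}-\frac{(1-2p^2)(1-p)}{2(1-p+p^2)}.
\]
After multiplication by $144(1-p+p^2)$, the right side becomes
\[
 23-161p+377p^2-282p^3=3(7-12p)(1-3p)^2+(2+9p)(1-2p)^2+6p^3>0.
\]
So~\eqref{eq:E} holds strictly when $p=q<\frac7{12}$.

\medskip\noindent\textbf{Step 2: inequality~\eqref{eq:N} in general.}
Put $y=pq$ and $z=ab$. The minimum of $\NN-\frac23yz$ over $x$ is
$y-y^2/W-\frac23yz$. The arithmetic--geometric mean inequality gives
\[
 z\le(1-\sqrt y)^2,\qquad
 W\ge2+\frac{2y}{\sqrt z}\ge2w(\sqrt y),\qquad
 g(p)g(q)\le g(\sqrt y)^2.
\]
Thus replacing both $p$ and $q$ by $\sqrt y$ does not increase this minimum
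and does not decrease $g(p)g(q)$. Now apply Step~1.

\medskip\noindent\textbf{Step 3: inequality~\eqref{eq:E} in general.}
Since $w(p)=a^{-1}+a-1$ and $a+b=1+z-y$,
\[
 W=\frac{1-y}{z}+z-y,\qquad \EE=Wx^2-2(1-y)x+z.
\]
Suppose first that $h(p)h(q)>0$. Then $a,b>\frac5{12}$ and
$h(p)h(q)=z-\frac5{12}(1+z-y)+\frac{25}{144}$. For fixed $x$ and $z$, the
difference $\EE-\frac23yz-h(p)h(q)$ is therefore affine in $y$, with slope
\[
 \Bigl(2x-\frac{x^2}{z}\Bigr)-x^2-\frac23z-\frac5{12}
 \le\frac z3-\frac5{12}<0.
\]
Replacing both $a$ and $b$ by $\sqrt z>\frac5{12}$ preserves $z$ and does not
decrease $y$. So the difference is positive by Step~1.

Suppose now that $h(p)h(q)=0$. We have $3z(y-z)\le y(1-y)$: this is trivial if
$y\le z$, and otherwise $1-y=z+pb+qa\ge z+2\sqrt{yz}\ge3z$. Hence
$zW=1-y-z(y-z)\ge(1-y)(1-y/3)$, and
\[
 \EE\ge z-\frac{(1-y)^2}{W}\ge z-\frac{z(1-y)}{1-y/3}
 =\frac{2yz}{3-y}\ge\frac23yz.\qedhere
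\]
\end{proof}

\section{The conjecture for split graphs}\label{sec:split}

This section is a condensed form of the argument in~\cite[Section~3]{YZ}. It
uses only~\eqref{eq:row} and~\eqref{eq:gap}.

Let $G$ be a split graph with at least one edge. Partition its vertices into a
clique $C=\{1,\ldots,c\}$ and an independent set $U$, with $c$ as small as
possible; then $c\ge1$. Let $B$ be the $C\times U$ block of $A(G)$, with row
sums $r_i$ and column sums $d_j$. Every $r_i$ is at least $1$, since otherwise
$i$ could be moved to $U$. Set $\varepsilon=0$ if some $d_j$ equals $c$, and
$\varepsilon=1$ otherwise. Thus $d_j\le c-\varepsilon$ for all $j\in U$.

\subsection{A matrix identity for the gap}

Let $X$ consist of the first $c$ columns of $I-P$, and put
\[
 Z=\begin{pmatrix}I\\-B^\T\end{pmatrix},\qquad
 M=\diag(r_i+\varepsilon)+J,\qquad F=XM^{1/2}-ZM^{-1/2}.
\]
Let $u\in\R^c$ have entries $u_i=1/(r_i+\varepsilon)$, and let $s=\sum_iu_i$.
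Then
\begin{equation}\label{eq:inverse}
 M^{-1}=\diag(u_i)-\frac{uu^\T}{1+s},\qquad
 Z^\T Z=I+BB^\T=M-\varepsilon J+K,
\end{equation}
where $K$ has zero diagonal and off-diagonal entries
$K_{ij}=(BB^\T)_{ij}-1+\varepsilon$. These entries are nonnegative, because
for $\varepsilon=0$ some column of $B$ consists of ones.

\begin{lemma}\label{lem:block}
With $\lambda=k-c$,
\begin{equation}\label{eq:block}
 \Gamma=\frac{\lambda(\lambda+1)}2
 +\varepsilon\Bigl(\lambda+\frac{s}{1+s}\Bigr)
 +\frac{u^\T Ku}{1+s}+\|F\|_F^2+\sum_{j\in U}(c-\varepsilon-d_j)p_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the $C\times C$ block of $I-P$. Since $I-P$ is an orthogonal
projection, $H=X^\T X$. In the sum in~\eqref{eq:gap}, the edges inside $C$ and
the edges between $C$ and $U$ contribute, respectively,
\[
 \binom c2-(c-2)\tr H-\tr(JH)\quad\text{and}\quad
 \sum_{j\in U}d_jp_j-\sum_{i\in C}r_iH_{ii}+2\bigl(\tr(Z^\T X)-\tr H\bigr).
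\]
By~\eqref{eq:row}, $\tr H=\sum_{j\in U}p_j-\lambda$. The total is therefore
\[
 \binom c2+(c-\varepsilon)\lambda-\sum_{j\in U}(c-\varepsilon-d_j)p_j
 -\bigl[\tr(MX^\T X)-2\tr(Z^\T X)\bigr].
\]
The bracket equals $\|F\|_F^2-\tr(M^{-1}Z^\T Z)$, and~\eqref{eq:inverse} gives
\[
 \tr(M^{-1}Z^\T Z)=c-\frac{\varepsilon s}{1+s}-\frac{u^\T Ku}{1+s}.
\]
Subtracting the total from
$\binom{k+1}{2}=\binom c2+c+c\lambda+\lambda(\lambda+1)/2$
yields~\eqref{eq:block}.
\end{proof}

\subsection{The bound and its equality cases}

\begin{proposition}\label{prop:split}
Let $G$ be a split graph with at least one edge. Then $\Gamma\ge0$. If
$\Gamma=0$, then $k=1$ and, apart from isolated vertices, $G$ is a star or a
triangle.
\end{proposition}

\begin{proof}
The last three terms of~\eqref{eq:block} are always nonnegative.

\medskip\noindent\textbf{Case 1: $\varepsilon=0$.}
Since $\lambda$ is an integer, \eqref{eq:block} gives $\Gamma\ge0$. Suppose
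that $\Gamma=0$. Then $k\in\{c-1,c\}$, $K=0$, $Z=XM$, and $p_j=0$ for every
$j\in U$ with $d_j<c$. For such a vertex $j$, row $j$ of $X$ vanishes
by~\eqref{eq:row}. Hence so does row $j$ of $Z$, and $j$ is isolated.

If $c=1$, then $k=1$ and $G$ is a star with isolated vertices. If $c\ge2$,
then $K=0$ shows that only one vertex of $U$ has degree $c$, so $G$ is
$K_{c+1}$ with isolated vertices. The nonzero eigenvalues are then $2c$ and
$c-1$, the latter with multiplicity $c$. For both $k=c-1$ and $k=c$ this gives
$\Gamma=k-1$. Thus $k=1$ and $c=2$.

\medskip\noindent\textbf{Case 2: $\varepsilon=1$.}
We show that $\Gamma>0$. By~\eqref{eq:block},
\begin{equation}\label{eq:case2}
 \Gamma\ge\frac{\lambda(\lambda+3)}2+\frac{s}{1+s}+\|F\|_F^2,
\end{equation}
which is positive if $\lambda\ge0$. So let $k<c$. There is then a unit vector
$v\in\R^c$ whose extension $\hat v$ by zeros lies in $\ker P$. Put
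\[
 \theta=v^\T Mv=\sum_i(r_i+1)v_i^2+\Bigl(\sum_iv_i\Bigr)^2\ge2.
\]
Since $\hat v^\T X=\hat v^\T Z=v^\T$, the Cauchy--Schwarz inequality gives
\[
 \|F\|_F^2\ge\|\hat v^\T F\|^2=\theta-2+v^\T M^{-1}v\ge\theta-2+\frac1\theta.
\]
We also have $\theta\ge1+1/s$. This is clear if $s\ge1$. If $s<1$, put
$L=\sum_i|v_i|\ge1$ and note that $L^2+(\sum_iv_i)^2\ge2\sum_iv_i^2=2$. By
Cauchy--Schwarz again,
\[
 \theta\ge\frac{L^2}{s}+\Bigl(\sum_iv_i\Bigr)^2
 \ge\Bigl(\frac1s-1\Bigr)L^2+2\ge1+\frac1s.
\]
Thus $s/(1+s)\ge1/\theta$. As $\lambda(\lambda+3)/2\ge-1$ for every integer
$\lambda$, inequality~\eqref{eq:case2} gives
\[
 \Gamma\ge\theta-3+\frac2\theta=\frac{(\theta-1)(\theta-2)}{\theta}\ge0.
\]

If $\Gamma=0$, then $\theta=2$ and $s=1$. The first condition forces
$\sum_iv_i=0$ and $r_i=1$ on the support of $v$, so at least two of the $u_i$
equal $\frac12$. The second then forces $c=2$. Hence $k=1$ and $G$ is the path
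on four vertices with isolated vertices. But this graph has
$q_1=2+\sqrt2<4=m+1$, a contradiction.
\end{proof}

\section{The conjecture for non-split graphs}\label{sec:nonsplit}

We sum Lemma~\ref{lem:pair} over all pairs of vertices and read the products
as probabilities.

\begin{proof}[Proof of Theorem~\ref{thm:splittance}]
Write $g_i=g(p_i)$ and $h_i=h(p_i)$. Lemmas~\ref{lem:sum} and~\ref{lem:pair}
give $\Gamma\ge\Phi-\Psi$, with strict inequality if $\Phi>0$, where
\[
 \Phi=\sum_{ij\in E(G)}h_ih_j+\sum_{ij\notin E(G)}g_ig_j,\qquad
 \Psi=\frac12\sum_it_i-\frac23\sum_{i<j}t_it_j.
\]

The expression $\Psi$ is affine in each $t_i$, so its maximum over
$[0,\frac14]^n$ occurs at a corner. At a corner with $\ell$ nonzero
coordinates its value is
\[
 \frac\ell8-\frac1{24}\binom\ell2=\frac{\ell(7-\ell)}{48}\le\frac14.
\]
Hence $\Psi\le\frac14$.

To bound $\Phi$, form a random set $C$ by including each vertex $i$
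independently with probability $g_i/(g_i+h_i)$. By~\eqref{eq:gh},
$\Pr(i\in C)\le2g_i$ and $\Pr(i\notin C)\le2h_i$. The number of nonedges
inside $C$ plus the number of edges disjoint from $C$ therefore has
expectation at most $4\Phi$. This number is always at least $\sigma(G)$, so
$\Phi\ge\sigma(G)/4>0$. Consequently
\[
 \Gamma>\Phi-\Psi\ge\frac{\sigma(G)-1}{4}.\qedhere
\]
\end{proof}

\section{Conclusions and remarks}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edgeless graph has $\Gamma=\binom{k+1}{2}>0$, and a non-split graph has
$\Gamma>0$ by Theorem~\ref{thm:splittance}. For all other graphs,
Proposition~\ref{prop:split} gives the inequality and shows that equality can
occur only in the listed cases. In those cases it does occur. The vector with
entry $a$ at the center and $1$ at each leaf is an eigenvector of
$Q(K_{1,a})$ with eigenvalue $a+1=m+1$, and the all-ones vector is an
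eigenvector of $Q(K_3)$ with eigenvalue $4=m+1$. Isolated vertices change
neither $m$ nor $q_1$.
\end{proof}

\begin{remark}
Several ideas above belong to Yuan and Zhang~\cite{YZ}. In
Section~\ref{sec:split}, these are the matrix $M$, the completion of the
square, the sign pattern of $M^{-1}$ and the use of a kernel vector when
$k<c$. We have merged their two cases into the single
identity~\eqref{eq:block}, from which the bound and the equality cases are
read off together. Writing the gap as a sum of edge and nonedge terms is also
their idea, and sums of the same shape as $\Phi$ appear in their estimates for
$C_4$ and $C_5$.

The new ingredients are the weight $w$ and Lemma~\ref{lem:pair}. The pair
terms of~\cite{YZ} admit the required product bounds only after vertex terms
are added. A vertex term can be shared among only a few pairs, so the estimate
there is made on a small induced subgraph, separately for each subgraph. Our
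coefficient $W_{ij}$ differs from theirs by $1-p_i-p_j$. With this change the
product bounds need no vertex terms, and so they can be summed over the whole
graph. Neither the forbidden-subgraph characterization of split graphs nor the
Bernstein expansions are then needed.
\end{remark}

\begin{remark}
It is observed in~\cite{YZ}, by compactness, that $\Gamma$ is bounded below on
non-split graphs by a positive absolute constant. When $\sigma(G)=1$,
Theorem~\ref{thm:splittance} asserts only $\Gamma>0$, which is all that
Theorem~\ref{thm:main} requires. When $\sigma(G)\ge2$ it gives an explicit
bound that grows with $\sigma(G)$. Equivalently, a graph with gap $\Gamma$ at
some $k$ can be made split by adding or deleting fewer than $4\Gamma+1$ edges.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AOT}
F.~Ashraf, G.~R. Omidi and B.~Tayfeh-Rezaie,
On the sum of signless Laplacian eigenvalues of a graph,
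\emph{Linear Algebra Appl.} 438 (2013), 4539--4546.

\bibitem{CHJL}
X.~Chen, G.~Hao, D.~Jin and J.~Li,
Note on a conjecture for the sum of signless Laplacian eigenvalues,
\emph{Czechoslovak Math. J.} 68 (2018), 601--610.

\bibitem{Cooper}
J.~N. Cooper,
Constraints on Brouwer's Laplacian spectrum conjecture,
\emph{Linear Algebra Appl.} 615 (2021), 11--27.

\bibitem{HS}
P.~L. Hammer and B.~Simeone,
The splittance of a graph,
\emph{Combinatorica} 1 (1981), 275--284.

\bibitem{HPTT}
C.~Helmberg, G.~Porto, G.~Torres and V.~Trevisan,
An interlacing property of the signless Laplacian of threshold graphs,
\emph{Electron. J. Combin.} 32 (2025), P1.32.

\bibitem{KT}
P.~K. Kothari and S.~Tudose,
On Brouwer's Laplacian conjecture,
arXiv:2606.12197 (2026).

\bibitem{YZ}
R.~Yuan and X.-D. Zhang,
On the Brouwer-type conjecture for signless Laplacian eigenvalues of graphs,
arXiv:2609.31355 (2026).

\bibitem{ZHS}
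Z.-M. Zhou, C.-X. He and H.-Y. Shan,
On the sum of the first two largest signless Laplacian eigenvalues of a graph,
arXiv:2310.08880 (2023).

\end{thebibliography}

\end{document}
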